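\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rks}[theorem]{Remarks}
\numberwithin{theorem}{section}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}

\title{Sharp bounds for Schur--Weyl duality over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when each half of Schur--Weyl duality holds over
a finite field. Let $V$ have dimension $n\ge2$ over $k=\F_q$. The
natural map $k\Sym_r\to\End_{GL(V)}(V^{\otimes r})$ is surjective if
and only if $r<n(q-1)$, and for $r=n(q-1)$ its cokernel is one
dimensional. The natural map $kGL(V)\to\End_{\Sym_r}(V^{\otimes r})$
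is surjective if and only if $r\le q$ and $(n,q,r)\ne(2,2,2)$. We also
find the exact bounds for every group between $SL(V)$ and $GL(V)$.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Let $k=\F_q$, let $V$ be a $k$-vector space with basis
$v_1,\dots,v_n$, where $n\ge2$, and put $G=GL(V)$. Fix a group $H$
with $SL(V)\le H\le G$. For $r\ge1$, the diagonal action of $H$ on
$V^{\otimes r}$ commutes with the action of the symmetric group
$\Sym_r$ by place permutations. This gives algebra homomorphisms
\[
\rho\colon k\Sym_r\to\End_H(V^{\otimes r});\qquad
\varphi\colon kH\to\End_{\Sym_r}(V^{\otimes r}),
\]
and Schur--Weyl duality is the assertion that both are surjective.

For the complex general linear group the duality is due to Schur
\cite{Schur}. Over any infinite field, the statement about $\rho$ is a
theorem of De Concini and Procesi \cite[Theorem 4.1]{DP}, preceded for
$n\ge r$ by Carter and Lusztig \cite{CL}, and the statement about
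$\varphi$ is found in Green \cite{Green}.

Finite fields were considered by Thrall \cite{Thrall} and then by
Benson and Doty \cite{BD}, whose work is the closest to ours. They
proved that both maps are surjective for $r\le q-1$
\cite[Corollary 4.4]{BD}, and that for $H=G$ the map $\rho$ is an
isomorphism for $r\le n-1$ \cite[Theorem 2.1]{BD}. They also showed
that neither map is surjective for $n=q=r=2$, and that $\rho$ is not
surjective when $n=2$, $q$ is prime and $r$ is large. Cruz \cite{Cruz}
extended the duality to commutative rings having enough elements with
invertible differences, and showed that it fails over every finite
field for large $r$. Krause \cite{Krause} interpreted the surjectivity
of $\varphi$ as an equivalence of categories. As far as we know, the
best general range for the surjectivity of $\rho$ has remained
$r<\max(n,q)$.

Here we determine the exact range for both maps. Call $H$
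\emph{exceptional} if $n$ divides the index $[G:H]$. Thus $G$ is never
exceptional, and $SL(V)$ is exceptional just when $n$ divides $q-1$.
Put
\[
N(H)=\begin{cases}
n(q-1)&\text{if $H$ is not exceptional,}\\
n(q-1)-(q-1)/n&\text{if $H$ is exceptional.}
\end{cases}
\]
Our main result, contained in Theorems \ref{th:rho} and
\ref{th:sharp}, is that
\begin{equation}\label{eq:main}
\rho\text{ is surjective}\quad\Longleftrightarrow\quad r<N(H).
\end{equation}
So for $GL(V)$ the maximum of $n$ and $q$ is replaced by the product
$n(q-1)$. Theorem \ref{th:first} shows that for $r=n(q-1)$ the image of
$\rho$ has codimension one in $\End_G(V^{\otimes r})$, a complement
being spanned by the sum of the operators $\pi^{\otimes r}$ over all
idempotents $\pi$ of rank one. Theorem \ref{th:phi} shows that
$\varphi$ is surjective precisely for $r\le q$, unless $H$ is
exceptional or $n=q=2$, in which cases the condition is $r\le q-1$.
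Finally, Theorem \ref{th:hom} decides when there is a nonzero
$G$-homomorphism between two different tensor powers.

We add two comments on the method. First, in \cite{BD} the surjectivity
of $\rho$ for $r<q$ is deduced from that of $\varphi$. By Theorem
\ref{th:phi}, such an argument cannot reach beyond $r=q$. Instead we
decompose an invariant tensor according to the weights of the
algebraic torus. Its leading component is killed by the first $q-1$
divided powers of the lowering operators, and Proposition
\ref{prop:key}, which is the main new step, shows that this forces the
degree to be large unless the weight is zero.

Second, some of the supporting ideas are familiar. The passage to the
leading component is an elementary relative of the comparisons between
finite and algebraic groups in \cite{CPSK} and \cite{BNP}. Lemma
\ref{lem:rankone} is an inclusion--exclusion argument of a kind
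standard for null designs (compare \cite{FP}), and our examples rest on
the power sums used in the Chevalley--Warning theorem. The bound
$r\le q$ is well known for the monoid of all matrices, through the
comparison of strict polynomial functors with ordinary functors
\cite[Section 1]{FFSS}; the point of Theorem \ref{th:phi} is to decide
when the matrices in $H$ suffice.

\section{Tensors killed by divided powers}\noindent
From now on we write $Q=q-1$. For $r,s\ge0$ let
\[
T^{r,s}=V^{\otimes r}\otimes(V^*)^{\otimes s}
=\Hom_k(V^{\otimes s},V^{\otimes r}).
\]
This space has a basis of \emph{monomials}, namely the tensor products
of $r$ of the vectors $v_i$ and $s$ of the dual basis vectors $v_i^*$.
A monomial \emph{occurs} in a tensor if it has nonzero coefficient
there. For a monomial $w$, let $a_i(w)$ be the number of factors equal
to $v_i$, and $b_i(w)$ the number equal to $v_i^*$. The \emph{weight}
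of $w$ is $a(w)-b(w)\in\Z^n$; its entries sum to $r-s$. A tensor has
weight $\mu$ if every monomial occurring in it does. We write $\mu^+$
for the sum of the positive entries of $\mu$.

Let $i\ne j$ and let $t$ be an indeterminate. The elementary matrix
$u_{ij}(t)$ acts by
\[
v_i\mapsto v_i+tv_j,\qquad v_j^*\mapsto v_j^*-tv_i^*,
\]
and fixes the remaining basis vectors of $V$ and $V^*$. Write its
action on $T^{r,s}$ as $\sum_{m\ge0}t^mF_{ij}^{(m)}$. The divided power
$F_{ij}^{(m)}$ lowers weights by $m(\varepsilon_i-\varepsilon_j)$,
where $\varepsilon_1,\dots,\varepsilon_n$ is the standard basis of
$\Z^n$.

We begin with the case of two letters. Let $W$ have basis $x,y$, and
write $\sum_m t^mF^{(m)}$ for the action on $W^{\otimes\ell}$ of the
map $x\mapsto x+ty$, $y\mapsto y$.

\begin{lemma}\label{lem:rankone}
Let $z\in W^{\otimes\ell}$ be a nonzero linear combination of words
having exactly $d$ letters $y$, where $\ell>2d$. If $F^{(m)}z=0$ for
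$1\le m\le Q$, then $d\ge Q$.
\end{lemma}

\begin{proof}
Index words by the set of positions of their letters $y$, and let
$z_A$ be the coefficient in $z$ of the word indexed by $A$. For a set
$X$ of positions with $|X|\ge d$, put $g(X)=\sum_{A\subseteq X}z_A$.
This is the coefficient of the word indexed by $X$ in $F^{(|X|-d)}z$,
so it vanishes when $d<|X|\le d+Q$.

Choose $A$ with $z_A\ne0$, and a set $B$ of $d+1$ positions disjoint
from $A$. Then
\[
\sum_{C\subseteq B}(-1)^{|C|}g(A\cup C)=0.
\]
Indeed, any $d$-element set $A'$ misses some element of $B$, and adding
that element to $C$ or removing it cancels the contributions of
$z_{A'}$ in pairs. If $d+1\le Q$, all terms with $C\ne\emptyset$
vanish, leaving the contradiction $z_A=0$.
\end{proof}

To reduce the number of letters we use the following construction. Let
$w$ be a monomial occurring in $z\in T^{r,s}$, and let
$K\subseteq\{1,\dots,n\}$. Call a position \emph{frozen} if the factor
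of $w$ there has subscript outside $K$. Keep those terms of $z$ which
agree with $w$ in the frozen positions and have subscripts in $K$ in
all other positions, and then delete the frozen factors. The result is
a nonzero mixed tensor on the span of $\{v_i: i\in K\}$, which we call
the \emph{$K$-slice of $z$ through $w$}. If $z$ has weight $\mu$, the
slice has weight $(\mu_i)_{i\in K}$. For $i,j\in K$, the matrix
$u_{ij}(t)$ fixes the basis vectors with subscript outside $K$ and
preserves the span of the others. Hence if $F_{ij}^{(m)}$ kills $z$, it
also kills the slice.

\begin{prop}\label{prop:key}
Let $z\in T^{r,s}$ be a nonzero tensor of weight $\mu$. Suppose that
$\{1,\dots,n\}$ is the disjoint union of nonempty sets $I$ and $J$ such
that, for all $i\in I$ and $j\in J$,
\[
\mu_i\ge0\ge\mu_j,\qquad \mu_i>\mu_j,\qquad
F_{ij}^{(m)}z=0\quad(1\le m\le Q).
\]
Put $b_I=\sum_{i\in I}b_i$ and $a_J=\sum_{j\in J}a_j$.
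\begin{enumerate}
\item[(i)] If $w$ minimizes $b_I$ among the monomials occurring in $z$,
then $a_j(w)\ge Q$ for every $j\in J$.
\item[(ii)] If $w$ minimizes $a_J$ among the monomials occurring in
$z$, then $b_i(w)\ge Q$ for every $i\in I$.
\item[(iii)] We have $r\ge\mu^++(n-1)Q$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix $i\in I$ and $j\in J$, and take the $\{i,j\}$-slice of $z$
through $w$. Since $\mu_i\ge0$, we can match the factors $v_i^*$ of $w$
with distinct factors $v_i$ of $w$. Contract the slice along each
matched pair of positions, by evaluating covectors on vectors, and
call the result $\bar z$. Contraction commutes with $u_{ij}(t)$ and
preserves weights. So $\bar z$ has weight $(\mu_i,\mu_j)$ and is killed
by $F_{ij}^{(m)}$ for $1\le m\le Q$.

Let $\bar w$ be obtained from $w$ by deleting the frozen and the
matched factors. Its coefficient in $\bar z$ is the sum of the
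coefficients in $z$ of the monomials obtained from $w$ by changing some
subset of the matched pairs from $(v_i,v_i^*)$ to $(v_j,v_j^*)$. Any
such change lowers $b_I$, so only $w$ itself contributes. Thus $\bar w$
occurs in $\bar z$.

Now identify both two dimensional spaces with $W$, by
\[
v_i\mapsto x,\quad v_j\mapsto y;\qquad
v_j^*\mapsto x,\quad v_i^*\mapsto -y.
\]
Then $F_{ij}^{(m)}$ becomes $F^{(m)}$. In each word of $\bar z$ the
number of letters $x$ exceeds the number of letters $y$ by
$\mu_i-\mu_j>0$. All these words therefore have the same number of
letters $y$ as $\bar w$. This number is $a_j(w)$, because $\bar w$ has
no factor $v_i^*$. Lemma \ref{lem:rankone} gives $a_j(w)\ge Q$.

(ii) Since $\mu_j\le0$, we can instead match the factors $v_j$ of $w$
with distinct factors $v_j^*$, and contract these pairs. Changing a
pair from $(v_j,v_j^*)$ to $(v_i,v_i^*)$ lowers $a_J$, so again
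$\bar w$ occurs in $\bar z$. This time $\bar w$ has $b_i(w)$ letters
$y$, and the lemma gives $b_i(w)\ge Q$.

(iii) For every monomial $w$ occurring in $z$ we have
$\sum_{i\in I}a_i(w)=\mu^++b_I(w)$, and hence
\begin{equation}\label{eq:const}
b_I(w)+a_J(w)=r-\mu^+.
\end{equation}
Choose $w$ as in (i), and fix $j_0\in J$. The $(I\cup\{j_0\})$-slice of
$z$ through $w$ satisfies the hypotheses of the proposition, with
$\{j_0\}$ in place of $J$. By (ii), some monomial occurring in this
slice has $b_I\ge|I|Q$. By \eqref{eq:const} for the slice,
$b_I+a_{j_0}$ takes the same value on all monomials occurring in it.
Therefore
\[
b_I(w)+a_{j_0}(w)\ge|I|Q.
\]
By (i), each of the other $|J|-1$ elements $j$ of $J$ has
$a_j(w)\ge Q$. Adding these inequalities and using \eqref{eq:const}, we
obtain $r-\mu^+\ge(n-1)Q$.
\end{proof}

\section{Generalization of the Benson--Doty results}\noindent
We now apply Proposition \ref{prop:key} to invariants of $H$. Note
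that $H$ consists of all matrices whose determinant lies in the
subgroup $\det H$ of $k^\times$, and that $[G:H]=Q/|\det H|$. So $H$ is
exceptional if and only if $Q/n$ is an integer divisible by $|\det H|$.

Every $z\in T^{r,s}$ is uniquely a sum $\sum_\lambda z_\lambda$ with
$z_\lambda$ of weight $\lambda$. The \emph{weights of $z$} are those
$\lambda$ with $z_\lambda\ne0$, and the lexicographically largest of
them is the \emph{leading weight}.

\begin{lemma}\label{lem:lead}
Let $z\in T^{r,s}$ be nonzero and fixed by $H$, with leading weight
$\mu$.
\begin{enumerate}
\item[(i)] The entries of $\mu$ are congruent to one another modulo $Q$
and are divisible by $|\det H|$.
\item[(ii)] We have $\mu_1\ge\dots\ge\mu_n$. If $r=s$ and $z\ne z_0$,
then $\mu_1>0>\mu_n$.
\item[(iii)] We have $F_{ij}^{(m)}z_\mu=0$ for $i<j$ and $1\le m\le Q$.
\item[(iv)] If $\mu_1>0\ge\mu_n$, then $r\ge\mu^++(n-1)Q$.
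\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal matrices in $H$ fix $z_\mu$, so $\prod t_i^{\mu_i}=1$
whenever $\prod t_i\in\det H$. This gives (i).

Every permutation is induced by a signed permutation matrix in
$SL(V)$, so the set of weights of $z$ is closed under permuting
entries. This gives (ii), since for $r=s$ the entries of each weight
sum to zero.

For (iii), invariance says that $\sum_{m\ge1}t^mF_{ij}^{(m)}z=0$ for
all $t\in k$. The functions $t,t^2,\dots,t^Q$ on $k^\times$ are
linearly independent, and $t^Q=1$ there. Hence
\[
\sum_{h\ge0}F_{ij}^{(m+hQ)}z=0\qquad(1\le m\le Q).
\]
Put $\alpha=\varepsilon_i-\varepsilon_j$. The component of this sum of
weight $\mu-m\alpha$ is
$\sum_{h\ge0}F_{ij}^{(m+hQ)}z_{\mu+hQ\alpha}$. For $h>0$ the weight
$\mu+hQ\alpha$ is lexicographically larger than $\mu$, so only the term
$F_{ij}^{(m)}z_\mu$ remains, and it must vanish.

Finally, (iv) follows by applying Proposition \ref{prop:key}(iii) to
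$z_\mu$, with $I=\{i:\mu_i>0\}$. By (ii), every element of $I$ is
smaller than every element of its complement, so (iii) supplies the
hypothesis on divided powers.
\end{proof}

The next lemma uses the theorem of De Concini and Procesi
\cite[Theorem 4.1]{DP} in the following form: over an algebraically
closed field, every endomorphism of tensor space commuting with the
general linear group is a linear combination of place permutations.

\begin{lemma}\label{lem:zero}
An element of $\End_H(V^{\otimes r})=(T^{r,r})^H$ lies in the image of
$\rho$ if and only if it has weight zero.
\end{lemma}

\begin{proof}
Place permutations have weight zero. Conversely, let $z$ be an
invariant of weight zero. Since $u_{ij}(1)$ fixes $z$, we have
$\sum_{m\ge1}F_{ij}^{(m)}z=0$. The terms have distinct weights, so each
is zero. After extending scalars to $\overline{k}$, the tensor $z$ is
therefore fixed by all $u_{ij}(t)$ with $t\in\overline{k}$, as well as
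by all invertible diagonal matrices. These generate
$GL(n,\overline{k})$, so $z$ is a $\overline{k}$-linear combination of
place permutations. Since $z$ and the place permutations are defined
over $k$, it is also a $k$-linear combination of them.
\end{proof}

\begin{theorem}\label{th:rho}
If $r<N(H)$, then $\rho\colon k\Sym_r\to\End_H(V^{\otimes r})$ is
surjective. In particular, for $H=GL(V)$ it is surjective whenever
$r<n(q-1)$.
\end{theorem}

\begin{proof}
Suppose that $z\in(T^{r,r})^H$ is not in the image of $\rho$, and let
$\mu$ be its leading weight. By Lemmas \ref{lem:zero} and
\ref{lem:lead} we have $\mu_1>0>\mu_n$ and
\begin{equation}\label{eq:bound}
r\ge\mu^++(n-1)Q.
\end{equation}
If $\mu^+\ge Q$, this gives $r\ge nQ\ge N(H)$.

Suppose then that $\mu^+<Q$. The entries of $\mu$ sum to zero, so they
all lie strictly between $-Q$ and $Q$. They are congruent modulo $Q$ to
$c=\mu_1$. Hence for some $l$ with $1\le l\le n-1$, exactly $l$ of them
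equal $c$ and the others equal $c-Q$. Summing gives $nc=(n-l)Q$, so
\[
\mu^+=lc=\frac{l(n-l)}{n}\,Q.
\]
The inequality $\mu^+<Q$ now reads $(l-1)(n-l-1)<1$, so $l=1$ or
$l=n-1$. In the first case $\mu_n=-Q/n$, and in the second $\mu_1=Q/n$.
By Lemma \ref{lem:lead}(i), $H$ is exceptional. In both cases
$\mu^+=Q-Q/n$, and \eqref{eq:bound} gives $r\ge nQ-Q/n=N(H)$.
\end{proof}

\section{The image in the Schur algebra}\noindent
We turn to $\varphi$. The algebra $\End_{\Sym_r}(V^{\otimes r})$ is the
Schur algebra $S_k(n,r)$. It is dual to the space of forms of degree
$r$ in the entries $x_{ij}$ of a generic $n\times n$ matrix, and
$\varphi(g)$ corresponds to evaluation at $g$; see
\cite[(2.6c)]{Green} and \cite[Section 3]{BD}. Thus $\varphi$ is
surjective if and only if no nonzero form of degree $r$ vanishes on
$H$. By \cite[Theorem 4.3]{BD}, $\varphi$ is surjective for $H=SL(V)$,
and hence for every $H$, when $r\le q-1$. The only delicate degree is
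$r=q$.

Let $U$ and $U^-$ be the groups of upper and lower unitriangular
matrices over $k$. The group $U^-\times U$ acts on forms through left
and right multiplication of the generic matrix, that is, by adding
multiples of earlier rows to later rows and of earlier columns to later
columns. The leading principal minors $\Delta_1,\dots,\Delta_n$ are
invariant, and so are
\[
P=x_{12}^q-x_{11}^{Q}x_{12},\qquad P'=x_{21}^q-x_{11}^{Q}x_{21}.
\]

\begin{lemma}\label{lem:forms}
Every $(U^-\times U)$-invariant form $f$ of degree $q$ is a linear
combination of $P$, $P'$ and products
$\Delta_1^{m_1}\cdots\Delta_n^{m_n}$ with $m_i\ge0$ and $\sum im_i=q$.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_n$ be the columns of the generic matrix, and let
$h_j(c_j)$ be the sum of the terms of $f$ involving only the $j$th
column. For $i<j$, replacing $c_j$ by $c_j+tc_i$ turns $f$ into a
polynomial in $t$ of degree at most $q$. Its coefficient of $t^q$ is
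$h_j(c_i)$, and it takes the value $f$ at every $t\in k$. Therefore
\begin{equation}\label{eq:column}
f(\dots,c_j+tc_i,\dots)=f+(t^q-t)h_j(c_i).
\end{equation}
For $0<m<q$, compare the terms of degree $m$ in $t$, degree $m$ in
$c_i$ and degree $q-m$ in $c_j$. We find that $h_j(c_j+tc_i)$ has no
term in $t^m$. So for $j\ge2$ the form $h_j$ is additive, and is
therefore a linear combination of $x_{1j}^q,\dots,x_{nj}^q$. It is
unchanged when the first row is added to any other row, so
$h_j(c_j)=\alpha_jx_{1j}^q$ for some $\alpha_j\in k$.

Let $j\ge3$. Set all rows but the first equal to zero, and regard $f$
as a polynomial in $x_{1j}$. It has degree at most $q$, and takes the
same value at the $q^2$ points of $kx_{11}+kx_{12}$. So it is constant,
and $\alpha_j=0$.

After subtracting $\alpha_2P$ from $f$, we may thus assume that $h_j=0$
for all $j\ge2$. By the same argument for rows, subtracting a multiple
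of $P'$ removes all terms involving only the $j$th row, for every
$j\ge2$. This does not change $h_2,\dots,h_n$, as $P'$ involves only
the first column. By \eqref{eq:column} and its analogue for rows, $f$
is now invariant under unitriangular row and column operations over
any extension field of $k$.

Gaussian elimination on the generic matrix gives
\[
f=f\bigl(\operatorname{diag}(\Delta_1,\Delta_2/\Delta_1,\dots,
\Delta_n/\Delta_{n-1})\bigr),
\]
so $f$ is a Laurent polynomial in the $\Delta_i$. Distinct Laurent
monomials have distinct multidegrees in the columns, so each one which
appears is itself a polynomial in the $x_{ij}$. As the $\Delta_i$ are
irreducible and pairwise coprime, no exponent is negative.
\end{proof}

\begin{theorem}\label{th:phi}
If $H$ is exceptional or $n=q=2$, then
$\varphi\colon kH\to\End_{\Sym_r}(V^{\otimes r})$ is surjective if and
only if $r\le q-1$. In all other cases it is surjective if and only if
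$r\le q$.
\end{theorem}

\begin{proof}
The case $r\le q-1$ was recalled above. For $r>q$, the nonzero form
$x_{11}^{r-q}P$ vanishes on all matrices over $k$. So let $r=q$. If $H$
is exceptional, the nonzero form $x_{11}^q-x_{11}\Delta_n^{Q/n}$
vanishes on $H$. If $n=q=2$, then $\varphi$ maps a space of dimension
$6$ to one of dimension $10$, as observed in
\cite[Remarks 4.6(c)]{BD}.

In the remaining cases, suppose that the space of forms of degree $q$
vanishing on $H$ is nonzero. It is stable under $U^-\times U$, whose
order is a power of the characteristic, so it contains a nonzero
invariant. By Lemma \ref{lem:forms}, this invariant has the form
$D+\alpha P+\beta P'$, with $D$ a linear combination of products
$\prod\Delta_i^{m_i}$ of degree $q$. Since $P$ and $P'$ vanish at every
matrix $g$ over $k$ with $g_{11}\ne0$, the form $D$ vanishes at every
such $g\in H$.

We claim that $D=0$. First let $q\ge3$. The products
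$\prod\Delta_i^{m_i}$ restrict to characters of the diagonal subgroup
of $H$, and it suffices to show that these characters are distinct.
The map $(\Delta_1,\dots,\Delta_n)$ identifies this subgroup with
$(k^\times)^{n-1}\times\det H$. So if exponent sequences $m\ne m'$ give
the same character, then $m_i\equiv m_i'$ modulo $Q$ for $i<n$, and
$m_n\equiv m_n'$ modulo $|\det H|$. For $1<i<n$ both exponents are at
most $q/2<Q$, so they are equal. Comparing degrees gives
$m_1-m_1'=n(m_n'-m_n)$. This is a nonzero multiple of $Q$ of absolute
value at most $q<2Q$, so $|m_n-m_n'|=Q/n$. Then $H$ is exceptional,
contrary to assumption. If instead $q=2$, then $n\ge3$ and $D$ is a
linear combination of $\Delta_1^2$ and $\Delta_2$. Evaluating at the
permutation matrix of $(2\;3)$ and at the identity gives $D=0$.

It follows that $\alpha g_{12}+\beta g_{21}=0$ for every $g\in H$ with
$g_{11}=0$, where $\alpha,\beta$ are not both zero. For $n\ge3$, this
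is contradicted by the permutation matrices of $(1\;2\;3)$ and its
inverse. For $n=2$, it says that $\alpha t^2=\beta d$ for all
$t\in k^\times$ and $d\in\det H$. This forces $\alpha=\beta\ne0$,
$\det H=1$ and $q\le3$. But $n=q=2$ was excluded, and $SL(2,3)$ is
exceptional.
\end{proof}

\begin{cor}\label{cor:both}
The maps $\rho$ and $\varphi$ are both surjective exactly in the range
given in Theorem \ref{th:phi}. In particular, Schur--Weyl duality holds
for $GL(V)$ if and only if $r\le q$ and $(n,q,r)\ne(2,2,2)$.
\end{cor}

\begin{proof}
We always have $N(H)>q-1$, and $nQ>q$ unless $n=q=2$. So Theorem
\ref{th:rho} applies whenever $\varphi$ is surjective.
\end{proof}

\begin{rks}
(a) The example $n=q=r=2$ is used in \cite{BD} to show that the
hypothesis $q>r$ cannot be weakened in general. For $GL(V)$ it is the
only failure with $q=r$.

(b) Let $r<N(H)$. Let $M$ be a quotient and $M'$ a submodule of a
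finite direct sum of copies of the $S_k(n,r)$-module $V^{\otimes r}$.
Then every $H$-homomorphism $M\to M'$ is $S_k(n,r)$-linear. Indeed,
composing it with the projection and the inclusion gives a matrix with
entries in $\End_H(V^{\otimes r})=\rho(k\Sym_r)$. In particular, the
indecomposable summands of $V^{\otimes r}$ over the Schur algebra stay
indecomposable over $kH$, and nonisomorphic summands stay
nonisomorphic, even when $\varphi$ is not surjective.
\end{rks}

\section{Examples at the bound}\noindent
It remains to construct invariants showing that Theorem \ref{th:rho} is
best possible. For a sequence $\lambda$ of $n$ nonnegative integers,
put $S(\lambda)=\sum_{x\in k^n}x_1^{\lambda_1}\cdots x_n^{\lambda_n}$,
with $0^0=1$. Summing over one coordinate at a time gives
\[
S(\lambda)=\begin{cases}
(-1)^n&\text{if every $\lambda_i$ is a positive multiple of $Q$,}\\
0&\text{otherwise.}
\end{cases}
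\]

Our first example is the $G$-endomorphism of $V^{\otimes nQ}$ given by
\[
\theta=\sum_\pi\pi^{\otimes nQ}
=\sum_{v\in V,\ f\in V^*}f(v)^Q\,v^{\otimes nQ}\otimes f^{\otimes nQ},
\]
where $\pi$ runs over the idempotents of rank one in $\End_k(V)$. The
two sums agree because each $\pi$ equals $f(v)^{-1}v\otimes f$ for
exactly $Q^2$ pairs with $f(v)\ne0$, and $Q^2=1$ in $k$. Expanding
$f(v)^Q$ by the multinomial theorem, we see that a monomial $w$ has
coefficient
\[
\sum_{\gamma_1+\dots+\gamma_n=Q}\binom{Q}{\gamma_1,\dots,\gamma_n}
S(a(w)+\gamma)\,S(b(w)+\gamma)
\]
in $\theta$. Suppose that
\begin{equation}\label{eq:special}
a(w)=(Q,\dots,Q),\qquad b(w)=(0,Q,\dots,Q,2Q).
\end{equation}
Then only $\gamma=Q\varepsilon_1$ contributes, and the coefficient is
$1$. Hence $Q(\varepsilon_1-\varepsilon_n)$ is a weight of $\theta$.

For the second example, let $m\ge n$ and put
$\sigma_m=\sum_{v\in V}v^{\otimes mQ}$. This tensor is fixed by $G$,
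and a monomial of weight $\lambda$ has coefficient $S(\lambda)$ in it,
so $\sigma_m\ne0$. Define
\[
\delta\colon V\to(V^*)^{\otimes(n-1)},\qquad
\delta(v)=\det(v,-,\dots,-).
\]
This map is injective, lowers weights by $(1,\dots,1)$, and satisfies
$g\delta(v)=\det(g)^{-1}\delta(gv)$. Applying it to the last $e$
factors of $\sigma_m$, where $e\le mQ$, we obtain
\begin{equation}\label{eq:sigma}
0\ne\sigma_{m,e}\in T^{mQ-e,\,(n-1)e},\qquad
g\,\sigma_{m,e}=\det(g)^{-e}\sigma_{m,e}\quad(g\in G).
\end{equation}

\begin{theorem}\label{th:sharp}
If $r\ge N(H)$, then $\rho\colon k\Sym_r\to\End_H(V^{\otimes r})$ is
not surjective.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:zero}, we need an $H$-endomorphism one of whose
weights is nonzero. Tensoring with the identity of $V$ does not change
the set of weights, so we may assume that $r=N(H)$. If $H$ is not
exceptional, we take $\theta$.

If $H$ is exceptional, put $e=Q+Q/n$. Then
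\[
(n+1)Q-e=(n-1)e=N(H),
\]
and $|\det H|$ divides $e$. By \eqref{eq:sigma}, the tensor
$\sigma_{n+1,e}$ lies in $\End_H(V^{\otimes r})$. Its weights are
$Q\varepsilon_i-(Q/n)(1,\dots,1)$ for $1\le i\le n$, and these are
nonzero.
\end{proof}

This completes the proof of \eqref{eq:main}. It also shows that $\F_2$
is the only field over which the isomorphism of Carter and Lusztig
breaks down, and that it does so in every dimension $n\ge2$.

\begin{cor}\label{cor:iso}
For $q\ge3$, the map $\rho$ is an isomorphism if and only if $r\le n$.
For $q=2$, it is an isomorphism if and only if $r\le n-1$.
\end{cor}

\begin{proof}
For $r\le n$ the map $\rho$ is injective, as one sees by evaluating on
$v_1\otimes\dots\otimes v_r$. For $r>n$ its kernel contains the
alternating sum of the elements of $\Sym_{n+1}$. Now apply
\eqref{eq:main}, noting that $N(H)=n$ for $q=2$, while
$N(H)\ge2(n-1/n)>n$ for $q\ge3$.
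\end{proof}

For $GL(V)$ we can compute the whole centralizer in the first degree
where $\rho$ is not surjective. The case $n=q=2$ is the three
dimensional algebra found in \cite[Section 2]{BD}.

\begin{theorem}\label{th:first}
If $r=n(q-1)$, then
$\End_G(V^{\otimes r})=\rho(k\Sym_r)\oplus k\theta$ as vector spaces.
\end{theorem}

\begin{proof}
Put $\mu=Q(\varepsilon_1-\varepsilon_n)$. Let $z\in(T^{r,r})^G$ lie
outside the image of $\rho$. By Lemmas \ref{lem:lead} and
\ref{lem:zero}, its leading weight is nonzero and weakly decreasing,
the entries are multiples of $Q$ with sum zero, and the positive
entries sum to at most $Q$. So the leading weight is $\mu$. It follows
that the linear map $z\mapsto z_\mu$ on $(T^{r,r})^G$ has kernel
$\rho(k\Sym_r)$, and that its image $Y$ is killed by $F_{ij}^{(m)}$ for
$i<j$ and $1\le m\le Q$. Since $\theta_\mu\ne0$, it suffices to prove
that $\dim Y\le1$.

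We first show that every $y\in Y$ is symmetric in its $r$ factors from
$V$. Consider the map
\[
V\otimes V\to(V^*)^{\otimes(n-2)},\qquad
v\otimes v'\mapsto\det(v,v',-,\dots,-).
\]
It commutes with all $u_{ij}(t)$ and lowers weights by $(1,\dots,1)$.
Its kernel is spanned by the tensors $v_i\otimes v_i$ and
$v_i\otimes v_j+v_j\otimes v_i$, so in every characteristic it is the
space of symmetric tensors. Apply this map to any two of the factors of
$y$ from $V$. The result lies in $T^{r-2,\,r+n-2}$ and has weight
$\mu-(1,\dots,1)$. If it were nonzero, Proposition \ref{prop:key}(iii)
with $I=\{1\}$ would give
\[
r-2\ge(Q-1)+(n-1)Q=r-1.
\]
So it is zero, and $y$ is fixed by the transposition of those factors.

Similarly, applying the corresponding map
$V^*\otimes V^*\to V^{\otimes(n-2)}$ to two factors of $y$ gives an
element of $T^{r+n-2,\,r-2}$ of weight $\mu+(1,\dots,1)$. If it were
nonzero, Proposition \ref{prop:key}(iii) with $J=\{n\}$ would give
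\[
r+n-2\ge(Q+n-1)+(n-1)Q=r+n-1.
\]
So $y$ is also symmetric in its factors from $V^*$.

Now let $y\ne0$, and let $w$ minimize $b_1$ among the monomials
occurring in $y$. We have $a_1(w)=Q+b_1(w)$, and Proposition
\ref{prop:key}(i) with $I=\{1\}$ gives $a_j(w)\ge Q$ for $j>1$. Since
$r=nQ$, the monomial $w$ satisfies \eqref{eq:special}. The monomials
satisfying \eqref{eq:special} form a single orbit under
$\Sym_r\times\Sym_r$, so they all occur in $y$. Taking the coefficient
of a fixed one of them is therefore an injective linear map $Y\to k$.
\end{proof}

The same estimate is also sharp for maps between different tensor
powers.

\begin{theorem}\label{th:hom}
Let $r>s\ge0$. Then $\Hom_G(V^{\otimes s},V^{\otimes r})\ne0$ if and
only if $q-1$ divides $r-s$ and at least one of the inequalities
\[
r-s\ge n(q-1),\qquad s\ge(n-1)(q-1)
\]
holds.
\end{theorem}

\begin{proof}
Let $\mu$ be the leading weight of a nonzero element of $(T^{r,s})^G$.
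By Lemma \ref{lem:lead}(i) its entries are multiples of $Q$, and hence
so is their sum $r-s$. If $r-s<nQ$, then $\mu_1>0\ge\mu_n$. Since
$\mu^+\ge r-s$, Lemma \ref{lem:lead}(iv) then gives $s\ge(n-1)Q$.

Conversely, let $r-s=dQ$. If $d\ge n$, take the invariant
$\sigma_d\in T^{dQ,\,0}$. If $s\ge(n-1)Q$, take
$\sigma_{n+d,\,Q}\in T^{(n+d-1)Q,\,(n-1)Q}$, which is invariant by
\eqref{eq:sigma}. In either case, tensoring with copies of the identity
of $V$ gives a nonzero element of $(T^{r,s})^G$.
\end{proof}

\end{document}
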